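\documentclass{amsart}

\usepackage{amssymb} \usepackage{amsfonts} \usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\calH}{\mathcal{H}}

\title{Kirby moves and Pachner moves are polynomially equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective version of Kirby's theorem. The number of local Kirby moves connecting two surgery diagrams and the number of Pachner moves connecting the associated triangulations control each other polynomially, with one polynomial for all closed oriented 3-manifolds. In particular, a surgery diagram of $S^3$ of size $n$ reduces to the empty diagram in $2^{O(n^2)}$ local moves.
\end{abstract}

\maketitle

A \emph{surgery diagram} $D$ is a link diagram on $S^2$, read as a framed link $L\subset S^3$ via the blackboard framing. Its \emph{size} is the number of crossings plus the number of components. The diagram \emph{presents} the oriented 3-manifold $S^3(L)$ obtained by surgery on $L$. By Lickorish and Wallace \cite{Li, Wa}, every closed connected oriented 3-manifold is presented by some diagram.

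Kirby \cite{Ki} proved that two links present the same manifold exactly when they are related by handle-slides and by adding or removing split $\pm1$-framed unknots. Fenn and Rourke \cite{FR} replaced these moves with blow-ups and blow-downs, and Martelli \cite{Ma} extracted from them a finite list of local moves. Here a \emph{local move} is a framed Reidemeister move, or a blow-up or blow-down with at most five strands. The proofs in \cite{Ma} take place inside a ball. They show that each of Martelli's moves, and each blow-up with a bounded number of strands, is a bounded composition of local moves. The choice between these finite lists therefore affects only constants.

A \emph{triangulation} is a description of a closed oriented 3-manifold by tetrahedra with faces glued in pairs, considered up to orientation-preserving isomorphism. Any two triangulations of the same manifold are related by the \emph{Pachner moves} 1--4, 2--3 and their inverses \cite{Pa}. A diagram $D$ of size $n$ gives a triangulation $T(D)$ with $O(n)$ tetrahedra in the usual way. We subdivide $S^2\times[-1,1]$ following the diagram, so that a tubular neighbourhood of $L$ and the framing curves are subcomplexes, and cone the two boundary spheres. We then replace each solid torus by coning first the framing curve and then the remaining sphere.

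Once a finite list of moves is available, one wants to know how many moves are needed. For Reidemeister moves there are the bounds of Hass--Lagarias \cite{HL}, Coward--Lackenby \cite{CL} and Lackenby \cite{La}. For Pachner moves on $S^3$ there are those of King \cite{Kin} and Mijatovi\'c \cite{Mi}. For Kirby moves we know of no earlier bound, apart from the inexplicit one that follows from the solution of the homeomorphism problem \cite{Ku}. We show that the questions for Kirby moves and for Pachner moves are the same up to a polynomial.

\begin{teo}\label{main:teo}
There is a polynomial $P$ with the following properties.
\begin{enumerate}
\item If $T(D)$ and $T(D')$ are connected by $m$ Pachner moves through triangulations with at most $t$ tetrahedra, then $D$ and $D'$ are connected by at most $(m+1)P(t)$ local moves, through diagrams of size at most $P(t)$.
\item If $D$ and $D'$ are connected by $m$ local moves through diagrams of size at most $t$, then $T(D)$ and $T(D')$ are connected by at most $(m+1)P(t)$ Pachner moves, through triangulations with at most $P(t)$ tetrahedra.
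\item Every triangulation with $t$ tetrahedra is within $P(t)$ Pachner moves of $T(D)$, for some diagram $D$ of size at most $P(t)$.
\end{enumerate}
\end{teo}

The main point is (1). We cannot just carry a link along the Pachner moves, because each move may multiply its length by a constant. Instead we build a new link from each triangulation. That a triangulation has a surgery diagram of polynomial size is due to Costantino and Thurston \cite{CT}; what we need is that the diagram is unique up to polynomially many moves. We obtain this from a combinatorial form of the Morse function argument of Hatcher and Thurston \cite{HT}. The passage from curves on a Heegaard surface to Kirby moves goes back to Lu \cite{Lu} and Matveev--Polyak \cite{MP}.

We do not prove a polynomial bound in terms of the sizes of $D$ and $D'$ alone: the theorem reduces that problem to the corresponding one for triangulations. Nor do we estimate the degree of $P$.

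\medskip

We work in the piecewise-linear category. In each statement below, let $N$ be the number of linear pieces needed to describe the data. A number is \emph{small} if it is bounded by a universal polynomial in $N$, and an object is small if it has a small number of linear pieces. Smallness survives a bounded number of consecutive constructions. When we perform more of them, either the sizes simply add up, or we return after each one to an object that is small by its own definition.

Framed links are polygonal ribbons in $S^2\times\mathbb R$, the 3-sphere minus its poles. A small link has a small diagram. We write $L\approx L'$ if the diagrams are connected by a small number of local moves. A \emph{small isotopy} is a small sequence of moves across triangles, through small links. Examples are a push across a small disc or annulus, and a linear motion of the vertices. A small isotopy costs a small number of Reidemeister moves \cite{HL}.

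We write $T\simeq T'$ if two triangulations are connected by a small number of Pachner moves. For a small link $L$ we triangulate $S^3(L)$ by subdividing $S^3$ linearly and coning the new solid tori as above.

\begin{lemma}\label{pachner:lemma}
If there is a small orientation-preserving homeomorphism between $T$ and $T'$, then $T\simeq T'$. If $L$ is a small link with diagram $D$, then $S^3(L)\simeq T(D)$. If $D$ and $D'$ differ by a local move, then $T(D)\simeq T(D')$.
\end{lemma}
\begin{proof}
Barycentric subdivision costs a small number of Pachner moves, so we may suppose that $T$ and $T'$ are simplicial. They have isomorphic small linear subdivisions. A simplicial 3-manifold is connected to any linear subdivision by polynomially many moves in the size of the subdivision: see Kalelkar--Phanse \cite[Section 3]{KP}, who use the shellability theorem of \cite{AB}. This proves the first assertion.

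Two small drawings of one diagram differ by a small homeomorphism of $S^2$. To see this, make both connected by adding corresponding small arcs \cite{PW}, and cone the regions. This homeomorphism extends vertically, and then over the solid tori by coning. The second assertion follows.

Finally, draw $D$ and $D'$ so that they agree outside a ball, inside which they are one of finitely many models. In each model, the two tangle exteriors surgered along their closed components are identified by a fixed homeomorphism that preserves the framings of the strands. Extend it by the identity outside the ball and by coning over the solid tori. The result is a small homeomorphism.
\end{proof}

This proves part (2) of the theorem. We next show that the non-local moves of Kirby calculus are cheap. The auxiliary unknots used here are similar to the chains of \cite{Ma}.

\begin{lemma}\label{slide:lemma}
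Each of the following costs a small number of local moves:
\begin{enumerate}
\item[(a)] removing a component $K$ together with a $0$-framed meridian of $K$;
\item[(b)] sliding a component $J$ over a component $K$ along a small band.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first a tiny round unknot with bounded framing, whose disc is crossed by a bounded number of strands. Sliding a strand over it costs a bounded number of local moves, after a small isotopy. Indeed, we blow up meridians to make its framing $1$, realize the slide as a blow-down followed by a blow-up as in \cite{FR}, and blow the meridians down.

Suppose now that a $0$-framed unknot $\mu$ encircles a bundle of at most three parallel strands. We can pass any strand through the bundle, by bringing $\mu$ to the right place and sliding the strand over it. Hence the bundle can follow any generic small homotopy at small cost. Its twisting can also be changed by two, by passing it through itself.

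For (a), we shrink $K$ in this way to a tiny split unknot with framing $0$ or $1$. Only two Hopf links can remain, and each is removed by a bounded number of local moves.

For (b), we shorten the band by a small isotopy. Near its foot choose two close points $p,q$ of $K$. They divide $K$ into a long arc $e_1$ and a short arc $e_2$. Join them by a short chord $e$, to get a ribbon theta-graph. Create a $0$-framed Hopf link $K_2\cup\mu$, where $K_2$ runs along $e_2\cup e$ and $\mu$ encircles $e$. Slide $K$ over $K_2$, obtaining a component $K_1$ that runs along $e_1\cup e$. Slide also $J$ over $K_2$. All these moves are of the bounded kind considered above, and three parallel strands now run along $e$ through $\mu$.

Move $q$ all the way around $K$, until $e_1$ is short. This is a small isotopy of the theta-graph, and it drags $e$ along $K$. Using $\mu$, homotope $e$ back to a short chord with bounded twisting. Now $K_1$ is tiny. Slide $K_2$ and $J$ over $K_1$, so that they follow $e_1$ instead of $e$, and remove $K_1\cup\mu$ by (a). The component $K_2$ has become $K$, and $J$ has become its band sum with a parallel copy of $K$.
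\end{proof}

We need the following theorem of Roberts \cite[Theorem 1]{Ro}. Let $Q$ be a compact connected oriented 3-manifold with boundary, and let $\lambda,\lambda'$ be framed links in its interior. Suppose that the two surgered manifolds are homeomorphic by a map that is the identity on $\partial Q$. Then $\lambda$ and $\lambda'$ are related in $Q$ by isotopies, handle-slides, additions and removals of split $\pm1$-framed unknots, and the move of Lemma \ref{slide:lemma}(a) and its inverse. We call such a triple $(Q,\lambda,\lambda')$ a \emph{model}.

\begin{lemma}\label{model:lemma}
Let $L_0\cup L$ and $L_0\cup L'$ be small links, and regard $L,L'$ as links in $W=S^3(L_0)$. Then $L_0\cup L\approx L_0\cup L'$ in each of the following cases:
\begin{enumerate}
\item[(a)] $L$ and $L'$ are related by a small isotopy in $W$;
\item[(b)] $L'$ is obtained from $L$ by replacing $\lambda$ with $\lambda'$, where $(Q,\lambda,\lambda')$ belongs to a fixed finite list of models, and $Q$ is embedded in $W$ by a small map that misses the rest of $L$.
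\end{enumerate}
\end{lemma}
\begin{proof}
A small link in $W$ that misses the cores of the surgery solid tori can be pushed radially out of these tori, and it remains small. A generic small isotopy crosses the cores a small number of times. Each crossing becomes a slide over a component of $L_0$ along a small band, so (a) follows from Lemma \ref{slide:lemma}.

For (b), fix once and for all a sequence of Roberts' moves for each model in the list. Its image in $W$ is a bounded sequence of small isotopies and of moves on small knots and bands. We conclude by (a) and Lemma \ref{slide:lemma}.
\end{proof}

We now turn to surfaces. Let $\Sigma$ be a closed connected oriented triangulated surface. A \emph{system} is a collection $X$ of disjoint simple closed curves that cuts $\Sigma$ into planar pieces. It is a \emph{cut system} if there is only one piece. The cut systems contained in $X$ are the complements of the maximal trees in the graph dual to $X$. Any two of them are therefore related by a small number of exchanges of one curve with another.

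Two systems are \emph{compatible} if their curves are pairwise equal or disjoint. Two systems $Z\cup a$ and $Z\cup b$ differ by a \emph{switch} if the curves $a$ and $b$ cross transversely in one point. A switch comes with the choice of a smoothing $c$ of $a\cup b$, called its \emph{twist curve}. One of the two Dehn twists along $c$ takes $a$ to $b$. A \emph{path} is a sequence $p=(X_0,\ldots,X_r)$ of systems in which consecutive terms are compatible or differ by a switch. A handle-slide or a small isotopy of a system is realized by a small path without switches.

Fix a small embedding of $\Sigma\times[0,1]$ in $S^3$. A path $p$ determines a framed link $L(p)$ as follows. We put the twist curves at distinct levels $\Sigma\times\{s\}$, in the order in which they occur. Each twist curve $c$ gets the surface framing plus or minus one. The sign is chosen so that, after surgery on $c$, the curve $a$ just below it is isotopic to the curve $b$ just above it. Finally we add a cut system $Y\subset X_0$ at level $0$, with the surface framing. We call $Y$ the \emph{cursor}.

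Surgery on the cursor provides small discs for the curves of $X_0$. The corresponding discs for later systems may be exponentially large, so we will move the cursor to wherever discs are needed.

\begin{lemma}\label{cursor:lemma}
Let $Y'\subset X_i$ be a cut system. Replace the cursor of $L(p)$ with $Y'$, placed above the twist curves of the first $i$ steps and below the others. The resulting link $L'$ satisfies $L'\approx L(p)$.
\end{lemma}
\begin{proof}
Consider first an exchange of a curve $y$ of the cursor with a curve $y'$ disjoint from the cursor. The curve $y'$ divides the surface cut along the cursor into two planar pieces, each having one copy of $y$ in its boundary. After surgery on the other curves of the cursor, one such piece caps off to a small annulus between $y$ and $y'$, which respects the surface framings. Lemma \ref{model:lemma}(a) realizes the exchange. Thus we can change the cursor inside a system, and pass to a compatible system.

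At a switch from $Z\cup a$ to $Z\cup b$, the curve $a$ is non-separating, so we may suppose that it belongs to the cursor. The other curves of the cursor miss $c$ and rise vertically past it. The curve $a$ rises to $b$ by a small isotopy in the manifold surgered along $c$. After each step we have a link of the form in the statement, which is small.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{path:lemma}
Any two systems are joined by a small path. If two paths $p,p'$ have the same first system and the same last system, then $L(p)\approx L(p')$.
\end{lemma}
\begin{proof}
Take a small triangulation of $\Sigma$ whose 1-skeleton contains all the given systems, and let $E$ be its set of edges. For $A\subset E$, let $F_A$ be a regular neighbourhood of the graph formed by all the vertices and by the edges in $A$. We give these neighbourhoods distinct widths, increasing with the cardinality of $A$. Then $F_A$ lies in the interior of $F_{A'}$ whenever $A\subsetneq A'$.

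Given an ordering $o$ of $E$, let $X(o)$ be the union of the curves $\partial F_A$ over all initial segments $A$ of $o$. This is a small system, whose pieces are discs, annuli and pairs of pants.

A \emph{swap} exchanges two consecutive edges $u,v$ that follow an initial segment $A$, producing an ordering $o'$. Its only effect on $X(o)$ is to replace $\partial F_{A\cup u}$ with $\partial F_{A\cup v}$. Let $Z$ consist of the remaining curves, and let $R$ be the region between $\partial F_A$ and $\partial F_{A\cup u\cup v}$.

If $R$ is planar, we call the swap \emph{planar} and assign to it the path $X(o),Z,X(o')$. Otherwise $u$ and $v$ are interlaced chords on one component of $\partial F_A$, and $R$ consists of annuli and one two-holed torus. This torus contains two curves of $\partial F_{A\cup u}$ and two curves of $\partial F_{A\cup v}$, and each of the former crosses each of the latter once. We choose a curve $a$ of the first kind, a curve $b$ of the second kind, and a twist curve. We then assign to the swap the path $X(o),Z\cup a,Z\cup b,X(o')$. In this way every sequence of swaps gives a \emph{swap path}.

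Call a set $A\subset E$ \emph{flat} if $F_A$ and its complement are both planar. Two orderings that share a flat initial segment are connected by at most $|E|^2$ planar swaps. The edge set $E(X)$ of a system $X$ is flat. If $o$ begins with $E(X)$, then $X,\partial F_{E(X)},X(o)$ is a path without switches. Since any two orderings are connected by $|E|^2$ swaps, the first assertion follows. We prove the second in two steps.

\smallskip\noindent\emph{Step 1: we may suppose that $p$ and $p'$ are swap paths with the same first and last orderings.}
Choose for each system $X_i$ of $p$ an ordering $o_i$ that begins with $E(X_i)$.

If $X_{i-1}$ and $X_i$ are compatible, the flat set $E(X_{i-1}\cup X_i)$ contains both $E(X_{i-1})$ and $E(X_i)$. Two nested sets are initial segments of one ordering, so $o_{i-1}$ and $o_i$ are connected by a small number of planar swaps.

Suppose instead that $X_{i-1}=Z\cup a$ and $X_i=Z\cup b$ differ by a switch. Pick an edge $u$ of $a$ and an edge $v$ of $b$, and let $A$ consist of all the other edges of $Z\cup a\cup b$. The sets $A\cup u\supset E(X_{i-1})$ and $A\cup v\supset E(X_i)$ are flat. So we can go from $o_{i-1}$ to $o_i$ by planar swaps and one further swap, which exchanges $u$ and $v$ right after $A$. Its two-holed torus is a neighbourhood of $a\cup b$ minus a disc, and the curves that it switches are parallel to $a$ and $b$. We can therefore choose its twist curve to be that of the given switch, up to a small isotopy and with the same sign.

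We obtain a small swap path $q$ with the same twist curves as $p$. Lemma \ref{cursor:lemma} changes the cursor from $X_0$ to $X(o_0)$, so $L(p)\approx L(q)$. We do the same for $p'$, using the same first and last orderings.

\smallskip\noindent\emph{Step 2: the relations of the symmetric group are cheap.}
The two swap paths are words in the adjacent transpositions $s_j$ that represent the same permutation. They are related, through small words, by a small number of the relations
\[
s_j^2=1,\qquad s_js_{j+1}s_j=s_{j+1}s_js_{j+1},\qquad s_js_k=s_ks_j\quad (|j-k|\geqslant2).
\]
Indeed, the normal form given by insertion sort is restored by $O(|E|^2)$ relations after multiplying by a generator. It is therefore enough to treat one relation, and one change in the choices made for a swap.

In the third relation, the two swaps have regions $R$ with disjoint interiors. Their twist curves are disjoint in $\Sigma$, and exchanging their levels is a small isotopy.

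In all the other cases, we replace a sequence of at most three swaps with another one that has the same ends $o$ and $o'$. Both sequences permute only a set $U$ of at most three consecutive edges, following an initial segment $A$. The region between $\partial F_A$ and $\partial F_{A\cup U}$ has Euler characteristic at least $-3$, and each of its components has at least two boundary circles. If it is planar, there are no twist curves and nothing to prove. Otherwise exactly one component $S$ is non-planar. It has genus one and contains the twist curves of both sequences.

Let $\widehat S$ be the torus obtained by capping $S$ with discs. The curves of $X(o)$ that are essential in $\widehat S$ exist and are parallel in $\widehat S$, so they define a slope $\sigma(o)$. The same holds for every system in the two sequences. Passing to a compatible system preserves the slope, and a switch changes it by the corresponding Dehn twist. Hence the twists of either sequence take $\sigma(o)$ to $\sigma(o')$.

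Use Lemma \ref{cursor:lemma} to bring the cursor to a cut system $Y\subset X(o)$, just below an interval of levels $[s,s']$ that contains precisely the twist curves to be replaced. Let $W$ be the result of surgery on $Y$. The cursor produces a small sphere in $W$, namely $\Sigma$ cut along $Y$ and capped off. All the curves of $X(o)\times\{s\}$ bound disjoint small discs below level $s$, parallel to discs in this sphere.

Let $Q\subset W$ be the union of $S\times[s,s']$ with the thickened discs bounded by $\partial S$ and by one curve of slope $\sigma(o)$. This is a solid torus minus a ball. It misses all the other twist curves, and its boundary torus is identified with $\widehat S$. Let $\lambda,\lambda'\subset Q$ be the twist curves of the two sequences. Surgery on either gives a solid torus minus a ball, with meridian $\sigma(o')$. The identity on $\partial Q$ therefore extends to a homeomorphism between the two results, and $(Q,\lambda,\lambda')$ is a model.

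The surface $S$ is made of at most three bands and at most six strips along arcs of $\partial F_A$. In each strip all the curves run parallel. So the model is determined by a diagram of at most three chords and by finitely many further choices. It belongs to a fixed finite list, and its embedding in $W$ is small. Lemma \ref{model:lemma}(b) replaces $\lambda$ with $\lambda'$, and Lemma \ref{cursor:lemma} brings the cursor back.
\end{proof}

A \emph{Heegaard diagram} $\calH=(\Sigma,\alpha,\beta)$ consists of two systems on $\Sigma$. It determines a triangulated manifold $|\calH|$: we attach thickened discs along $\alpha$ on one side of $\Sigma$ and along $\beta$ on the other, and cone the resulting spheres. The surface is oriented as the boundary of the $\alpha$ side.

Suppose that $a\in\alpha$ and $b\in\beta$ cross exactly once. We can slide the other curves of $\alpha$ over $a$ along $b$, and then the other curves of $\beta$ over $b$ along $a$, until they miss a punctured torus around $a\cup b$. Each slide adds a copy of $a$ or $b$ and an arc, so the diagram remains small. To \emph{cancel} $a$ with $b$ is to do this and then replace the punctured torus with a disc.

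We now associate a link with $\calH$. Let $B\subset S^3$ be the ball below $S^2\times\{0\}$. Attach to $B$ thin tubes running above it along polygonal arcs, to get a handlebody $H$. A \emph{layout} of a cut system $Y\subset\Sigma$ is an orientation-preserving homeomorphism $\Sigma\to\partial H$ that sends the curves of $Y$ to meridians of the tubes. Small layouts exist, because $\Sigma$ cut along $Y$ is a triangulated planar surface. A layout embeds $\Sigma\times[0,1]$ as a collar inside $H$, with level $0$ on $\partial H$.

Choose a cut system $Y\subset\alpha$, a small layout of $Y$, and a small path $p$ from $\alpha$ to $\beta$. We set $\Lambda(\calH)=L(p)$, with cursor $Y$.

\begin{lemma}\label{heegaard:lemma}
Up to $\approx$, the link $\Lambda(\calH)$ does not depend on these choices. It is also unchanged up to $\approx$ if we replace $\alpha$ or $\beta$ with a compatible system, or cancel a pair of curves.
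\end{lemma}
\begin{proof}
Independence of the path, and invariance under a compatible change of $\beta$, follow from Lemma \ref{path:lemma}.

Consider two layouts of the same $Y$. Away from the tubes they differ by a small homeomorphism $\psi$ of $S^2$. Applying $\psi\times\mathrm{id}$ to a link does not change its diagram. So we may suppose that the layouts differ only in the routes and the twisting of the tubes.

Each tube carries a small number of parallel strands, and is encircled by a $0$-framed component $y$ of the cursor. We pass a tube through another tube, or through itself, by sliding its strands one by one over the appropriate $y$. To add a full twist to a tube, we create a split $\pm1$-framed unknot and slide it over $y$, so that it encircles the tube. We then slide all the strands off it and remove it. A small number of these operations and of small isotopies takes one layout to the other, and Lemma \ref{slide:lemma} applies.

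Next let $Y'$ be obtained from $Y$ by exchanging $y$ with a disjoint curve $y'$. The curves $Y\cup y'$ cut $\Sigma$ into two pieces. Lay one piece on $\partial B$ and the other on a convex ball floating above $B$. Join the two balls by two parallel vertical tubes with meridians $y$ and $y'$, and add the remaining tubes. Retracting one vertical tube or the other is a small isotopy, which turns this embedding into a layout of $Y$ or of $Y'$. With the embedding fixed, Lemma \ref{cursor:lemma} changes the cursor from $Y$ to $Y'$. This proves independence of $Y$, and invariance under a compatible change of $\alpha$.

Finally, consider a cancellation. By what precedes we may perform the slides. Then $\calH$ is obtained from the cancelled diagram by adding a tiny handle that carries $a$ and $b$. We choose a path that first switches $a$ to $b$ and then stays away from this handle. The link consists of the link of the cancelled diagram, the twist curve $c$, and the cursor curve $a$. Since $a$ is a $0$-framed meridian of $c$, Lemma \ref{slide:lemma}(a) removes both.
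\end{proof}

\begin{lemma}\label{back:lemma}
We have $S^3(\Lambda(\calH))\simeq|\calH|$.
\end{lemma}
\begin{proof}
Let $p=(X_0,\ldots,X_r)$ be the path. Let $M_i$ be the following closed manifold. Take the part of $H$ that lies above the level of $X_i$, perform surgery on the twist curves that it contains, and cap it off by discs along $X_i$ and cones. Each $M_i$ has a small triangulation.

Adding one curve to a system splits a cone into two cones, which is a small homeomorphism. A collar surgered along a twist curve is identified with a product by a small homeomorphism, which takes the system below to the system above. Hence $M_{i-1}\simeq M_i$ by Lemma \ref{pachner:lemma}, and likewise $M_r\simeq|\calH|$.

Surgery on the cursor splits $S^3(\Lambda(\calH))$ along a small sphere. One side is $M_0$, capped using only $Y$, with a ball removed. The other side is the exterior of $H$ with thickened discs attached along the meridians of the tubes, that is, a copy of the complement of $B$. Thus $S^3(\Lambda(\calH))\simeq M_0$.
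\end{proof}

Up to polynomially many moves, every surgery diagram arises from this construction.

\begin{lemma}\label{start:lemma}
For every diagram $D$ there is a small Heegaard diagram $\calH$, made of two cut systems, such that $D\approx\Lambda(\calH)$.
\end{lemma}
\begin{proof}
After a small number of local moves, $D$ is non-empty and connected. Let $L=L_1\cup\cdots\cup L_k$ be its link. Let $F\subset S^2$ be a regular neighbourhood of the projection, with one tiny hole punched beside each $L_j$. Put $H=F\times[-1,1]$ and $\Sigma=\partial H$.

Draw $L$ on the top of $H$, except near the undercrossings. There the strand goes to the bottom and comes back around the same side, so that the surface framing is the blackboard framing. Then let each $L_j$ wind once down through its hole and up around the side of $H$. Now the framing of $L_j$ differs from the surface framing by $\pm1$. The boundary $\delta_j$ of the $j$-th hole meets $L$ in a single point, which lies on $L_j$.

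Let $\gamma_0,\ldots,\gamma_g$ be the components of $\partial F\times\{0\}$, where $\gamma_0$ is not one of the $\delta_j$. Join them by $g$ disjoint small arcs in $F$, in the pattern of a tree rooted at $\gamma_0$. Number the other components so that children come before their parents. Let $\alpha_i$ bound the vertical disc over the arc that joins $\gamma_i$ to its parent. Then $\gamma_i$ meets $\alpha_i$ once, and misses $\alpha_j$ for $j>i$. Both $\alpha=\{\alpha_i\}$ and $\gamma=\{\gamma_1,\ldots,\gamma_g\}$ are cut systems. Up to a small isotopy, $\Sigma\subset S^3$ is a layout of $\alpha$.

Let $\tau$ be the product of the Dehn twists along the $L_j$, with the signs given by their framings. Put $\beta=\tau(\gamma)$ and $\calH=(\Sigma,\alpha,\beta)$. We describe a small path from $\alpha$ to $\beta$.
\begin{itemize}
\item For $i=1,\ldots,g$, switch $\alpha_i$ to $\gamma_i$, with some twist curve $c_i$.
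\item Slide the other curves of $\gamma$ over $\delta_j$ along $L_j$, for every $j$, until only the curves $\delta_j$ meet $L$.
\item Switch each $\delta_j$ to $\tau(\delta_j)$, with twist curve $L_j$.
\item Undo the images under $\tau$ of the previous slides.
\end{itemize}
The link of this path consists of $\alpha$, $c_1,\ldots,c_g$ and $L$, at increasing depths in $H$.

Sliding $c_1$ over $\alpha_1$ turns it into $\gamma_1$, with the surface framing. This curve bounds a disc that crosses the collar outwards and continues in the exterior of $H$. The disc meets the rest of the link in one point, on $\alpha_1$. So $\gamma_1$ is a $0$-framed meridian of $\alpha_1$, and Lemma \ref{slide:lemma}(a) removes both. The same now applies to $c_2$ and $\alpha_2$, and so on. Only $L$ is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}]
We have already proved (2). A triangulation $T$, or more generally a cell decomposition, thickens to a handle decomposition. This has a Heegaard diagram $\calH(T)$: the surface bounds the union of the 0-handles and 1-handles, $\beta$ consists of the meridians of the edges, and $\alpha$ consists of the traces of the faces. The handles are cones, so there is a small homeomorphism between $T$ and $|\calH(T)|$. Part (3) follows from Lemmas \ref{pachner:lemma} and \ref{back:lemma}, taking for $D$ a diagram of $\Lambda(\calH(T))$.

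We prove (1). Consider three operations on cell decompositions:
\begin{itemize}
\item delete a face that separates two distinct 3-cells;
\item contract an edge with distinct endpoints;
\item cancel an edge with a face that runs over it exactly once.
\end{itemize}
The first two delete one curve from $\alpha$ or $\beta$, and the third cancels a pair of curves. By Lemma \ref{heegaard:lemma}, they all preserve $\Lambda$ up to $\approx$.

In a 2--3 move, both triangulations reduce to the decomposition in which the bipyramid is a single 3-cell. On one side we delete the inner face. On the other we delete two inner faces and cancel the inner edge with the third. To undo a 1--4 move, we delete the three inner faces that miss one inner edge $e$, cancel the other three inner faces with the other three inner edges, and contract $e$. Therefore
\[
\Lambda(\calH(T))\approx\Lambda(\calH(T')) \tag{$*$}
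\]
whenever $T$ and $T'$ differ by a Pachner move. Both links are built directly from the triangulations, so the cost depends only on their numbers of tetrahedra and not on any earlier moves.

It remains to show that $D\approx\Lambda(\calH(T(D)))$. Let $\calH$ be given by Lemma \ref{start:lemma}. After a small isotopy of $\beta$, the curves cut $\Sigma$ into discs. Then $\calH$ is the diagram of a cell decomposition with one vertex and one polyhedral 3-cell. Let $T_0$ be its barycentric subdivision, which is a small triangulation.

The subdivision can be undone by our three operations, without increasing the size of the diagram. Inside the 3-cell, we delete the faces dual to a maximal tree of tetrahedra. The remaining inner faces form a cone over a tree. We cancel them with inner edges, one leaf at a time, and contract the last inner edge. Inside each 2-cell, we cancel all the radial edges but one, merging the triangles, and contract the last. Finally we contract one half of each original edge. Hence
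\[
\Lambda(\calH(T_0))\approx\Lambda(\calH)\approx D.
\]

On the other hand, Lemmas \ref{pachner:lemma} and \ref{back:lemma} and part (2) give
\[
T_0\simeq|\calH|\simeq S^3(\Lambda(\calH))\simeq T(D).
\]
Applying $(*)$ along this small sequence of Pachner moves, we get $D\approx\Lambda(\calH(T(D)))$. The same holds for $D'$. We conclude by applying $(*)$ to each of the $m$ given moves.
\end{proof}

Each move changes the size of a diagram or triangulation by a bounded amount. The theorem therefore transfers bounds on the number of moves in both directions.

\begin{cor}
The following are equivalent for a closed connected oriented 3-manifold $M$:
\begin{enumerate}
\item any two surgery diagrams of $M$ of size at most $n$ are connected by a number of local moves that is polynomial in $n$;
\item any two triangulations of $M$ with at most $t$ tetrahedra are connected by a number of Pachner moves that is polynomial in $t$.
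\end{enumerate}
The equivalence also holds for bounds that are exponential in a polynomial, and for bounds that are uniform in $M$.
\end{cor}
\begin{proof}
Part (1) of Theorem \ref{main:teo} gives one implication. Parts (2) and (3) give the other.
\end{proof}

For the 3-sphere we obtain an unconditional bound, an analogue for Kirby calculus of the theorem of Hass and Lagarias on the unknot.

\begin{cor}
A surgery diagram of $S^3$ of size $n$ can be reduced to the empty diagram by $2^{O(n^2)}$ local moves.
\end{cor}
\begin{proof}
Mijatovi\'c \cite{Mi} proved that a triangulation of $S^3$ with $t$ tetrahedra is connected to the double of a tetrahedron by at most $at^22^{bt^2}$ Pachner moves, for universal constants $a$ and $b$. That triangulation has an orientation-reversing symmetry, so orientations play no role. Apply this to $T(D)$, which has $t=O(n)$ tetrahedra, and to $T(\emptyset)$. Then use part (1) of Theorem \ref{main:teo}.
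\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. Adiprasito, B. Benedetti, \emph{Subdivisions, shellability, and collapsibility of products}, Combinatorica 37 (2017), 1--30.

\bibitem{CT} F. Costantino, D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. 1 (2008), 703--745.

\bibitem{CL} A. Coward, M. Lackenby, \emph{An upper bound on Reidemeister moves}, Amer. J. Math. 136 (2014), 1023--1066.

\bibitem{FR} R. Fenn, C. Rourke, \emph{On Kirby's calculus of links}, Topology 18 (1979), 1--15.

\bibitem{HL} J. Hass, J. Lagarias, \emph{The number of Reidemeister moves needed for unknotting}, J. Amer. Math. Soc. 14 (2001), 399--428.

\bibitem{HT} A. Hatcher, W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{KP} T. Kalelkar, A. Phanse, \emph{An upper bound on Pachner moves relating geometric triangulations}, arXiv:1902.02163.

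\bibitem{Kin} S. King, \emph{How to make a triangulation of $S^3$ polytopal}, Trans. Amer. Math. Soc. 356 (2004), 4519--4542.

\bibitem{Ki} R. Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978), 35--56.

\bibitem{Ku} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. 301 (2019), 189--241.

\bibitem{La} M. Lackenby, \emph{A polynomial upper bound on Reidemeister moves for each link type}, arXiv:2602.09923.

\bibitem{Li} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{Lu} N. Lu, \emph{A simple proof of the fundamental theorem of Kirby calculus on links}, Trans. Amer. Math. Soc. 331 (1992), 143--156.

\bibitem{Ma} B. Martelli, \emph{A finite set of local moves for Kirby calculus}, arXiv:1102.1288.

\bibitem{MP} S. Matveev, M. Polyak, \emph{A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. 160 (1994), 537--550.

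\bibitem{Mi} A. Mijatovi\'c, \emph{Simplifying triangulations of $S^3$}, Pacific J. Math. 208 (2003), 291--324.

\bibitem{PW} J. Pach, R. Wenger, \emph{Embedding planar graphs at fixed vertex locations}, Graphs Combin. 17 (2001), 717--728.

\bibitem{Pa} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. 12 (1991), 129--145.

\bibitem{Ro} J. Roberts, \emph{Kirby calculus in manifolds with boundary}, Turkish J. Math. 21 (1997), 111--117.

\bibitem{Wa} A. H. Wallace, \emph{Modifications and cobounding manifolds}, Canad. J. Math. 12 (1960), 503--528.

\end{thebibliography}

\end{document}
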